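\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\ra{\rightarrow}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\Gm{{\mathbb G}_{\mathrm m}}
\def\Spec{\operatorname{Spec}}

\title[Birational symbols without weak factorization]{Equivariant birational symbols without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the birational invariance of the Kontsevich--Pestun--Tschinkel class of a finite abelian group action, replacing the Weak Factorization theorem by a Euclidean algorithm on symbols.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Throughout, $G$ is a finite abelian group with character group $A$, and $n\ge 2$. Varieties are irreducible and defined over an algebraically closed field of characteristic zero. Kontsevich, Pestun, and Tschinkel \cite{KPT} attach to $G$ and $n$ an abelian group
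$$
\mathcal B_n(G).
$$
Its generators are the symbols $[a_1,\ldots,a_n]$ whose entries generate $A$. The relations are as follows:
\begin{itemize}
\item[(S)] a symbol does not depend on the order of its entries;
\item[(B)] for $2\le k\le n$, with $c$ denoting the last $n-k$ entries,
$$
[a_1,\ldots,a_k,c]=\sum_{i:\ a_i\notin\{a_1,\ldots,a_{i-1}\}}[a_1-a_i,\ldots,a_i,\ldots,a_k-a_i,c],
$$
where $1\le i\le k$ and the $i$-th entry of the $i$-th term is $a_i$.
\end{itemize}
For example, the case $k=2$ reads
\begin{equation}
\label{eqn:B2}
[x,y,c]=
\begin{cases}
[x,y-x,c]+[x-y,y,c] & \text{if } x\neq y,\\
[x,0,c] & \text{if } x=y.
\end{cases}
\end{equation}

Suppose that $G$ acts regularly and generically freely on a smooth projective variety $X$ of dimension $n$. Along each component $F$ of $X^G$, the group acts on the tangent bundle of $X$ with weights $a_{1,F},\ldots,a_{n,F}$, which generate $A$. Set
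$$
\beta(X):=\sum_F\,[a_{1,F},\ldots,a_{n,F}].
$$
We give a new proof of \cite[Theorem 3]{KPT}.

\begin{theo}
\label{thm:main}
If two such varieties $X$ and $Y$ are $G$-equivariantly birational, then $\beta(X)=\beta(Y)$ in $\mathcal B_n(G)$.
\end{theo}

The proof in \cite{KPT} computes the effect of one smooth blowup and leaves the passage to arbitrary birational maps to equivariant Weak Factorization \cite{AKMW,W03}. So do the later treatments known to us, including the extension to equivariant Burnside groups \cite{HKT,KT,KT26}. The proofs of Weak Factorization start from a \emph{birational cobordism}, a smooth variety of dimension $n+1$ with a $\Gm$-action which joins two birational models. The cobordism is easy to construct. The difficulty is to turn the maps between its singular quotients into smooth blowups, by torification and toroidal factorization \cite{AKMW} or by $\pi$-desingularization \cite{W03,W06}.

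We keep the cobordism and dispense with everything after it. For a character $v$ of $G\times\Gm$ which is nontrivial on $\Gm$, each component of the fixed locus of $\ker(v)$ has one source and one sink. Comparing the two gives a linear relation among the tangent weights of the cobordism. An induction on the largest $\Gm$-weight shows that these relations force the classes of the two ends to agree. Beyond textbook facts on blowups, we use only equivariant resolution of singularities (already needed to define $\beta$ for a birational action), smoothness of fixed loci, and uniqueness of the source and the sink.

In Section~\ref{sect:res} we define the residue maps which express these relations. Section~\ref{sect:euclid} contains the induction, and Section~\ref{sect:inv} the geometry.

Several ingredients have precedents. Birational cobordisms are due to W{\l}odarczyk \cite{W00}, following Morelli \cite{Mor} in the toric case. We reproduce Abramovich's construction of them, see \cite[Section 2]{AKMW} and \cite[Section 1.3]{W06}. Comparing weights along isotropy submanifolds is a standard device for circle actions, see, e.g., \cite{Jang}. Our residues resemble the co-multiplication of \cite[Section 5]{KPT}. The induction is in the spirit of the reduction of modular symbols by Ash and Rudolph \cite{AR}. It takes the place of $\pi$-desingularization, and it is short because identities between symbols need not be realized by modifications of a variety.

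\section{Residues}
\label{sect:res}

For a finitely generated abelian group $M$, let $\mathsf B_n(M)$ be the group generated by unordered $n$-tuples $[a_1,\ldots,a_n]$ which generate $M$, subject only to \eqref{eqn:B2}. There is an evident homomorphism $\mathsf B_n(A)\ra\mathcal B_n(G)$, so it is enough to prove Theorem~\ref{thm:main} in $\mathsf B_n(A)$. (This map is an isomorphism \cite[Proposition 2.1]{HKT}, but we do not need that.) Taking $x=0$ and $y=b$ in \eqref{eqn:B2} gives
\begin{equation}
\label{eqn:zero}
[-b,b,c]=0\quad\text{for } b\neq 0.
\end{equation}

Let
$$
L:=A\oplus\bZ
$$
be the character group of $G\times\Gm$, and $\deg:L\ra\bZ$ the second projection. An \emph{$L$-symbol} is an unordered $(n+1)$-tuple
$$
s=(x_0,\ldots,x_n)
$$
which generates $L$. Relation \eqref{eqn:B2} makes sense for $L$-symbols as well.

Fix $v\in L$ with $\deg v>0$. Put $p(s)=1$ if no entry of $s$ is a negative integer multiple of $v$, and $p(s)=0$ otherwise. Define $q(s)$ in the same way with positive multiples, and let
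$$
\epsilon(s):=p(s)-q(s).
$$
Thus $\epsilon(s)\neq0$ exactly when $s$ contains nonzero multiples of $v$, all of one sign. In that case the reduction of $s$ modulo $v$ has the form $(0,b_1,\ldots,b_n)$, and we define the \emph{residue}
$$
\partial_v s:=\epsilon(s)\,[b_1,\ldots,b_n]\in\mathsf B_n(L/\bZ v).
$$
If $\epsilon(s)=0$, we put $\partial_vs=0$. We extend $\partial_v$ linearly to formal sums. When $\deg v=1$, the inclusion $A\subset L$ identifies $A$ with $L/\bZ v$, so we can form the finite sum
$$
\partial s:=\sum_{\deg v=1}\partial_vs\in\mathsf B_n(A).
$$

\begin{lemm}
\label{lemm:res}
Each $\partial_v$ takes equal values on the two sides of relation \eqref{eqn:B2} for $L$-symbols.
\end{lemm}

\begin{proof}
Let $s=(x,y,c)$ have reduction $(a,b,\bar c)$ modulo $v$. When $\bar c$ contains a zero, we write $\bar c=(0,d)$.

If $x=y$, then $s$ and $(x,0,c)$ have the same $\epsilon$, which we may assume to be nonzero. For $a=0$ their reductions coincide. For $a\neq0$ we have $\bar c=(0,d)$, and the claim is $[a,a,d]=[a,0,d]$.

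If $x\neq y$, put $s'=(x,y-x,c)$ and $s''=(x-y,y,c)$. Up to exchanging $x$ and $y$, there are three cases.
\begin{itemize}
\item[(I)] $a$, $b$, and $a-b$ are nonzero. Then $s,s',s''$ have the same $\epsilon$. If it is nonzero, then $\bar c=(0,d)$, and the claim is \eqref{eqn:B2} for $[a,b,d]$.

\item[(II)] $a=0$ and $b\neq0$. Then $s$ and $s'$ have the same $\epsilon$ and the same reduction. The residue of $s''$ is either $0$ or $\pm[-b,b,d]$, which vanishes by \eqref{eqn:zero}.

\item[(III)] $a=b$, and $y-x$ is a positive multiple of $v$. If $y$ is a negative multiple of $v$, then so is $x$; if $x$ is a positive multiple, then so is $y$. Therefore
$$
p(s')=p(s),\quad q(s'')=q(s),\quad q(s')=p(s'')=0,
$$
and $\partial_vs'+\partial_vs''=\epsilon(s)[a,\bar c]$. This is $\partial_vs$ by definition if $a=0$ or $\epsilon(s)=0$. Otherwise $\bar c=(0,d)$, and we use $[a,0,d]=[a,a,d]$. \qedhere
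\end{itemize}
\end{proof}

\section{A Euclidean algorithm}
\label{sect:euclid}

Call an $L$-symbol \emph{mixed} if it has an entry of positive degree and an entry of negative degree.

\begin{prop}
\label{prop:euclid}
Let $z$ be a $\bZ$-linear combination of mixed $L$-symbols. If $\partial_vz=0$ for all $v$ with $\deg v\ge2$, then $\partial z=0$.
\end{prop}

\begin{proof}
If the pair $x,y$ has an entry of positive degree, then so does the pair $x,y-x$, and likewise for negative degree. Hence, when the left side of \eqref{eqn:B2} is mixed, so are the terms on the right.

Let $C_m$ be the free abelian group on mixed $L$-symbols with all degrees in $[-m,m]$. Let $R_m\subset C_m$ be generated by those relations \eqref{eqn:B2} whose terms all lie in $C_m$. By Lemma~\ref{lemm:res}, every residue vanishes on $R_m$. Call an entry \emph{extreme} if its degree is $\pm m$; the \emph{sign} of an entry of nonzero degree is the sign of its degree.

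For a generator $(x,y,c)$ of $C_m$ with $x$ extreme and $\deg y\neq0$, we have three moves. Here $\equiv$ denotes equality modulo $R_m$ and generators of $C_m$ with fewer extreme entries.
\begin{itemize}
\item[(E1)] If $y$ is extreme and has the sign of $x$, then
$$
(x,y,c)\equiv0.
$$
\item[(E2)] If $y$ is not extreme and has the sign of $x$, then
$$
(x,y,c)\equiv(x,y-x,c).
$$
\item[(E3)] If $y$ is not extreme and has the opposite sign, then
$$
(x,y,c)\equiv-(-x,x+y,c).
$$
\end{itemize}
The first two are \eqref{eqn:B2} for $(x,y,c)$, since $|\deg(x-y)|<m$. The third is \eqref{eqn:B2} for the mixed symbol $(x+y,y,c)$, in which $|\deg(x+y)|<m$:
$$
(x+y,y,c)=(x+y,-x,c)+(x,y,c).
$$

We prove the proposition for $z\in C_m$ by induction on $m$. For $m=1$, move (E1) shows that $C_1/R_1$ is generated by symbols $s=(u,-v,c)$ with $\deg u=\deg v=1$ and all entries of $c$ in $A$. If $u=v$, all residues of $s$ vanish. If $u\neq v$, then
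$$
\partial s=\partial_us+\partial_vs=[u-v,c]-[u-v,c]=0.
$$

Let $m\ge2$, and put
$$
Q:=C_m/(C_{m-1}+R_m).
$$
It suffices to show that $z=0$ in $Q$, for then $z$ has the same residues as an element of $C_{m-1}$. The degrees in an $L$-symbol generate $\bZ$, so
\begin{equation}
\label{eqn:gcd}
\text{every $L$-symbol has an entry of degree not divisible by $m$.}
\end{equation}

\medskip
\noindent
\emph{Step 1. Lifting.} For $v$ of degree $m$, we define a homomorphism
$$
\sigma_v:\mathsf B_n(L/\bZ v)\ra Q,\qquad [b_1,\ldots,b_n]\mapsto(-v,u_1,\ldots,u_n),
$$
where $u_i$ is the unique lift of $b_i$ with $0\le\deg u_i<m$. This $L$-symbol is mixed, by \eqref{eqn:gcd}. Any other lifts with $|\deg u_i|<m$ which form a mixed symbol with $-v$ give the same element of $Q$. Indeed, (E2) with $x=-v$ replaces each $u_i$ of negative degree by $u_i+v$.

To see that $\sigma_v$ respects \eqref{eqn:B2}, apply that relation to the entries $u_1,u_2$ of $(-v,u_1,\ldots,u_n)$, with all $\deg u_i$ in $[0,m)$. We have $u_1=u_2$ if and only if $b_1=b_2$. The resulting terms are mixed, and $|\deg(u_1-u_2)|<m$. By the previous paragraph, they are the images of the corresponding terms in the relation for $[b_1,\ldots,b_n]$.

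\medskip
\noindent
\emph{Step 2. The images of the $\sigma_v$ generate $Q$.} We use induction on the number of extreme entries of a generator $s$ of $C_m$. If there are none, then $s=0$ in $Q$.

Suppose there is exactly one. If it is negative, then $s$ lies in the image of some $\sigma_v$, by Step 1. If it is positive, apply (E3) with any negative entry $y$ to make it negative.

Suppose there are at least two. If two of them have the same sign, apply (E1). Otherwise there are exactly two, of opposite signs. Take an entry $y$ as in \eqref{eqn:gcd}, and apply (E3) to $y$ and the extreme entry of sign opposite to that of $y$. The two extreme entries now have the same sign, and (E1) applies.

\medskip
\noindent
\emph{Step 3. Conclusion.} For $\deg v=m$, the residue $\partial_v$ vanishes on $C_{m-1}$, so it is defined on $Q$. By construction,
$$
\partial_v\sigma_v=-\mathrm{id},\qquad \partial_v\sigma_w=0\quad\text{for } w\neq v.
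$$
By Step 2, we can write $z=\sum_{\deg v=m}\sigma_v(\xi_v)$ in $Q$. Then $\xi_v=-\partial_vz=0$ for every $v$, so $z=0$ in $Q$.
\end{proof}

\section{Birational invariance}
\label{sect:inv}

We use three classical facts.
\begin{itemize}
\item[(R)] A projective variety with an action of an algebraic group has an equivariant projective resolution of singularities which is an isomorphism over the smooth locus \cite[Theorem 3.36 and Proposition 3.9.1]{Kol}.

\item[(F)] If a diagonalizable group $H$ acts on a smooth variety $W$, then $W^H$ is smooth, with tangent space $(\mathcal T_xW)^H$ at $x$ \cite{Fog}. In particular, for a faithful action, the tangent weights at a fixed point generate the character group.

\item[(BB)] If $\Gm$ acts on a smooth projective variety $Z$, then exactly one component of $Z^{\Gm}$, the \emph{source}, has no negative tangent weights, and exactly one, the \emph{sink}, has no positive tangent weights \cite[Section 4]{BB}. They correspond to the dense cells of the two Bia{\l}ynicki-Birula decompositions. For the trivial action both equal $Z$.
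\end{itemize}

Let $T:=G\times\Gm$ act faithfully on a smooth projective variety $W$ of dimension $n+1$. By (F), the tangent weights of $W$ along a component $F$ of $W^T$ form an $L$-symbol $s_F$.

\begin{lemm}
\label{lemm:sum}
For every $v\in L$ of positive degree, $\sum_F\partial_vs_F=0$.
\end{lemm}

\begin{proof}
The group $H:=\ker(v)\subset T$ has character group $L/\bZ v$, and $T=H\cdot\Gm$ because $\deg v\neq0$. Each $F$ lies in a unique component $Z$ of $W^H$. Such a $Z$ is smooth, projective, and $\Gm$-stable, and the components of $Z^{\Gm}$ are exactly the $F$ contained in $Z$.

By (F), the tangent weights of $Z$ along $F$ are the entries of $s_F$ lying in $\bZ v$. So $p(s_F)=1$ precisely when $F$ is the source of $Z$, and $q(s_F)=1$ precisely when $F$ is its sink. By (BB),
$$
\sum_{F\subseteq Z}\epsilon(s_F)=1-1=0.
$$
The weights of $H$ on $\mathcal TW|_Z$ are constant, since $Z$ is connected. Hence all $s_F$ with $F\subseteq Z$ have the same reduction modulo $v$, and their residues add up to zero. Now sum over $Z$.
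\end{proof}

Next we recall the construction of the cobordism.

\begin{lemm}
\label{lemm:cob}
Let $Y\ra X$ be an equivariant birational morphism of smooth projective $n$-dimensional varieties with generically free $G$-actions. There is a smooth projective variety $W$ of dimension $n+1$, with a faithful $T$-action, which contains $Y$ and $X$, $G$-equivariantly, as divisors fixed pointwise by $\Gm$, with normal $\Gm$-weights $1$ and $-1$, respectively.
\end{lemm}

\begin{proof}
The morphism is the blowup of a nonzero ideal sheaf $I$ on $X$ \cite[Theorem II.7.17]{Har}. The $G$-translates of $I$ all become invertible on $Y$, so replacing $I$ by their product does not change the blowup. Thus we may assume that $I$ is $G$-invariant.

Let $\Gm$ act on $\bP^1$ by scaling the coordinate $t$. Let $W_0$ be the blowup of $X\times\bP^1$ in the $T$-invariant ideal $I+(t)$, whose zero locus lies in $X\times\{0\}$. Nothing changes near $X=X\times\{\infty\}$, where the normal weight is $-1$. The strict transform of $X\times\{0\}$ is $Y$. Over an affine open $\Spec S\subset X$, it is covered by the charts
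$$
\Spec S[I/f][t/f]\simeq\Spec S[I/f]\times\bA^1,\qquad 0\neq f\in I,
$$
of $W_0$, in which it is given by $t/f=0$. The first factor is open in $Y$, so $W_0$ is smooth along $Y$, and the normal weight is $1$. Take for $W$ a resolution of $W_0$ as in (R).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Applying (R) to the closure of the graph of the birational map, we reduce to the case of a morphism $Y\ra X$. Let $W$ be as in Lemma~\ref{lemm:cob}. Its source is $Y$ and its sink is $X$. By (BB), the symbol $s_F$ is mixed for every component $F$ of $W^T$ not contained in $X$ or $Y$. Let $z$ be the sum of these mixed symbols.

The remaining $F$ are the components of $Y^G$ and $X^G$. For these,
$$
s_F=(\pm u,a_{1,F},\ldots,a_{n,F}),\qquad \deg u=1,\quad a_{i,F}\in A,
$$
with the plus sign on $Y$ and the minus sign on $X$. Such a symbol has
$$
\partial_us_F=\pm[a_{1,F},\ldots,a_{n,F}],
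$$
and its other residues vanish. Lemma~\ref{lemm:sum} therefore gives $\partial_vz=0$ whenever $\deg v\ge2$. Summed over all $v$ of degree $1$, it gives
$$
\beta(Y)-\beta(X)+\partial z=0.
$$
By Proposition~\ref{prop:euclid}, $\partial z=0$. Hence $\beta(Y)=\beta(X)$.
\end{proof}

\begin{rema}
If $Y\ra X$ is the blowup of a smooth center and $I$ is the ideal of that center, then $W_0$ is smooth, with $\Gm$-weights $0,\pm1$. Thus the computation in \cite[Section 2]{KPT} corresponds to the case $m=1$ of Proposition~\ref{prop:euclid}. Steps 1--3 of its proof are what replaces Weak Factorization.
\end{rema}

\end{document}
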